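# A sharp threshold for sparse subspace clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies sparse subspace clustering (SSC) when $\rho d+1$ random points are drawn from each of $L$ subspaces of dimension $d$. Soltanolkotabi and Candès proved that SSC makes no false connections if the normalized affinity between subspaces is at most of order $\sqrt{\log\rho}/\log N$, where $N$ is the sample size. We show that the correct threshold, for large $L\rho$, is $t(\rho)/\sqrt{2\log(L\rho)}$, where $t(\rho)$ is the two-sided Gaussian quantile of level $1/\rho$. The threshold does not depend on $d$, and a converse shows that its leading constant is optimal. We also prove that each cluster is connected in the SSC graph when $N\le\exp(d^{1/4})$. Hence, for fixed $L$, SSC clusters exactly at any fixed normalized affinity below one, with a number of points linear in $d$. Finally, we find the asymptotically sharp threshold for the associated outlier test.

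## 1. Introduction

### 1.1. Motivation

Trajectories of moving objects, images of faces and many other data sets are modeled by unions of linear subspaces. The SSC algorithm of Elhamifar and Vidal [6] is a standard way to segment such data. Its statistical theory begins with Soltanolkotabi and Candès [19], who showed that it can work even when the subspaces intersect.

That theory leaves two gaps. For general arrangements, the affinity it allows tends to zero as the problem grows, and no converse says whether this is necessary. It also rules out only wrong edges in the graph that SSC builds, so a cluster could still break into pieces. This paper addresses both gaps.

### 1.2. Problem formulation

We observe $N$ unit vectors in $\mathbb R^n$, forming a set $\mathcal X=\mathcal X_0\cup\mathcal X_1\cup\dots\cup\mathcal X_L$ with $L\ge2$. For $\ell\ge1$, the cluster $\mathcal X_\ell$ has $N_\ell=\rho_\ell d_\ell+1$ points in an unknown subspace $S_\ell$ of dimension $d_\ell$. We put $d=\min_\ell d_\ell$. The set $\mathcal X_0$ holds $N_0$ outliers and is empty unless outliers are mentioned. The goal is to recover the partition.

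### 1.3. Methods and contributions

**1.3.1. Methods.** Let $X$ have columns $x_1,\dots,x_N$. For each $i$, SSC solves
$$
\min_z\|z\|_1\quad\text{subject to}\quad Xz=x_i,\quad z_i=0. \tag{1.1}
$$
The *SSC graph* joins $i$ and $j$ if the solution for either point uses the other.

**Definition 1.1.** The *subspace detection property* [19] holds if, for every $i$, every solution of (1.1) is supported on the cluster of $x_i$. SSC is *exact* if, in addition, the connected components of its graph are $\mathcal X_1,\dots,\mathcal X_L$.

**1.3.2. Our contributions.**

- *A dimension-free condition.* Every fixed normalized affinity below one is allowed once the density exceeds a constant depending on that affinity and on $L$.
- *A matching converse.* Just above the threshold, in the fully random model, every point makes a false connection.
- *Connectivity.* The SSC graph itself gives the clusters, with no merging step.
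- *Outliers.* We obtain the sharp constant in the outlier test of [19], and prove the conjecture made there when $N/n$ is large.

### 1.4. Models and typical results

**1.4.1. Models.** We use the three models of [19].

- In the *deterministic model*, subspaces and points are fixed.
- In the *semi-random model*, the subspaces are fixed, and the points are independent and uniform on the unit spheres of their subspaces.
- In the *fully random model*, the subspaces are also independent and uniformly distributed.

For a standard normal variable $G$, set $\Psi(s)=\mathbb P(|G|>s)$. Define $t(\rho)$ by
$$
\Psi(t(\rho))=1/\rho,\qquad \rho>1 .
$$
Then $0<t(\rho)\le\sqrt{2\log\rho}$, and $t(\rho)\sim\sqrt{2\log\rho}$ as $\rho\to\infty$.

**1.4.2. Segmentation without outliers.**

**Theorem 1.2.** *For each $\varepsilon\in(0,1/2)$ there is $C=C(\varepsilon)$ with the following property. Consider the fully random model with $L$ subspaces of dimension $d<n$ and $\rho d+1$ points on each. Assume $\rho\ge1+\varepsilon$ and $d\ge C\log N$.*

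*(a) If*
$$
\sqrt{\frac dn}\le(1-\varepsilon)\frac{t(\rho)}{\sqrt{2\log(CL\rho)}},
$$
*then the subspace detection property holds with probability at least $1-1/N$. If also $\log N\le d^{1/4}$, then SSC is exact with probability at least $1-2/N$.*

*(b) If $L\rho\ge C$ and*
$$
\sqrt{\frac dn}\ge(1+\varepsilon)\frac{t(\rho)}{\sqrt{2\log(L\rho)}},
$$
*then, with probability at least $1-1/N$, for every $i$ every solution of (1.1) uses a point from another cluster.*

For large $\rho$, the transition is therefore at
$$
\frac dn\sim\frac{\log\rho}{\log\rho+\log L}.
$$
The sufficient condition of [19] in this case is $d/n<\log\rho/(96\log N)$.

**1.4.3. Segmentation with outliers.** The test in [19] rejects a point when the optimal value of (1.1) is large. With a better threshold, it tolerates of order $n\rho^{(1-\delta)n/d}$ uniform outliers for any $\delta>0$, provided $\rho$ is large and $\log N_0$ is small compared with $n$. The guarantee in [19] has a constant below $1/371$ in place of $1-\delta$. Theorem 2.9 gives the precise statement.

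## 2. Main results

### 2.1. Segmentation without outliers

For $x_i\in\mathcal X_\ell$, let $X^{(\ell)}_{-i}$ be the matrix of the other points of $\mathcal X_\ell$. Let $Y^{(\ell)}$ be the matrix of the points outside $\mathcal X_\ell$. Write $P_\ell$ for the orthogonal projection onto $S_\ell$.

**2.1.1. Deterministic model.** Assume that $x_i$ lies in the range of $X^{(\ell)}_{-i}$.

**Definition 2.1.** A *dual point* $\lambda_i$ is a maximizer of $\langle x_i,\lambda\rangle$ over all $\lambda\in S_\ell$ with $\|(X^{(\ell)}_{-i})^T\lambda\|_\infty\le1$.

**Definition 2.2.** The *section radius* of cluster $\ell$ and the *excess* of $\lambda_i$ at level $\tau$ are
$$
\omega_\ell=\max\{\|z\|_2:\|z\|_1\le1,\ Y^{(\ell)}z\in S_\ell\},\qquad
e_\tau(\lambda_i)=\Big(\sum_{y\in\mathcal X\setminus\mathcal X_\ell}(|\langle y,\lambda_i\rangle|-\tau)_+^2\Big)^{1/2}.
$$

**Theorem 2.3.** *Let $x_i\in\mathcal X_\ell$. If, for some $\tau\in[0,1)$,*
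$$
\omega_\ell\,e_\tau(\lambda_i)<1-\tau, \tag{2.1}
$$
*then every solution of (1.1) is supported on $\mathcal X_\ell$.*

The deterministic condition of [19, Theorem 2.5] forces the excess to vanish for some $\tau<1$, so it implies (2.1).

**2.1.2. Semi-random model.**

**Definition 2.4.** The *affinity* between two subspaces is $\operatorname{aff}(S_k,S_\ell)=\|P_kP_\ell\|_F$. Their smallest principal angle $\theta_{k\ell}$ is given by $\cos\theta_{k\ell}=\|P_kP_\ell\|$.

The next theorem is our main result.

**Theorem 2.5.** *For each $\varepsilon\in(0,1/2)$ there is $C=C(\varepsilon)$ with the following property. In the semi-random model, assume $d\ge C\log N$ and $\rho_\ell\ge1+\varepsilon$ for all $\ell$. If*
$$
\frac{\operatorname{aff}(S_k,S_\ell)+3\cos\theta_{k\ell}\sqrt{\log N}}{\sqrt{d_k}}
\le(1-\varepsilon)\frac{t(\rho_\ell)}{\sqrt{2\log(CN/d)}}\qquad\text{for all }k\ne\ell, \tag{2.2}
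$$
*then the subspace detection property holds with probability at least $1-1/N$.*

The cosine term is negligible when $d\gg\log N\cdot\log(N/d)$. In that range, the leading constant in (2.2) cannot be improved.

**Corollary 2.6.** *Let $\varepsilon\in(0,1/2)$, $\rho\ge1+\varepsilon$, $L\rho\ge C(\varepsilon)$ and $d\ge C(\varepsilon)\log N$, where $N=L(\rho d+1)$. Suppose $\kappa_*=t(\rho)/\sqrt{2\log(L\rho)}$ satisfies $(1+3\varepsilon)\kappa_*\le1$. Then there are $L$ subspaces of dimension $d$, with all affinities at most $(1+3\varepsilon)\kappa_*\sqrt d$, for which the subspace detection property at density $\rho$ has probability at most $2/N$.*

Exact clustering also requires a statement about a single cluster.

**Theorem 2.7.** *There is an absolute constant $d_0$ such that, for $d\ge d_0$ and $d+1\le m\le\exp(d^{1/4})$, the SSC graph of $m$ independent uniform points on $\mathbb S^{d-1}$ is connected with probability at least $1-\exp(-d^{1/3}/3)$.*

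**Corollary 2.8.** *For each $\varepsilon\in(0,1/2)$ there is $C=C(\varepsilon)$ with the following property. In the semi-random model, assume $d\ge C$, $\log N\le d^{1/4}$ and $\rho_\ell\ge1+\varepsilon$ for all $\ell$. If*
$$
\frac{\operatorname{aff}(S_k,S_\ell)}{\sqrt{d_k}}\le(1-\varepsilon)\frac{t(\rho_\ell)}{\sqrt{2\log(CN/d)}}\qquad\text{for all }k\ne\ell,
$$
*then SSC is exact with probability at least $1-2/N$.*

To read this as a sample size, take equal dimensions and densities, and suppose all normalized affinities $\operatorname{aff}(S_k,S_\ell)/\sqrt d$ are at most $\kappa<1$. For any $\delta>0$, the affinity condition holds, with a suitable $\varepsilon$, once
$$
\rho\ge C(\kappa,\delta)\,L^{\kappa^2/(1-\kappa^2)+\delta}. \tag{2.3}
$$
By Corollary 2.6, the exponent $\kappa^2/(1-\kappa^2)$ cannot be lowered.

### 2.2. Segmentation with outliers

Here the outliers are uniform on $\mathbb S^{n-1}$, independent of each other and of the inliers.

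**Theorem 2.9.** *Let $\varepsilon\in(0,1/2)$ and $\gamma=(N-1)/n\ge1$. Reject $x_i$ when the optimal value of (1.1) is at least*
$$
\Theta=(1-\varepsilon)\sqrt{\frac{n}{2\log(36\gamma/\varepsilon^2)}}.
$$

*(a) For arbitrary inliers, all outliers are rejected with probability at least $1-2N_0e^{-\varepsilon^2n/36}$.*

*(b) Suppose the inliers follow the semi-random model with $d\ge C(\varepsilon)\log(N-N_0)$. If $\rho_\ell\ge1+\varepsilon$ and $(1+\varepsilon)\sqrt{d_\ell}/t(\rho_\ell)<\Theta$ for all $\ell$, then no inlier is rejected with probability at least $1-1/(N-N_0)$.*

## 3. Discussion and comparison with other work

In this section the dimensions and densities are equal, and $\kappa$ is the largest normalized affinity.

### 3.1. Segmentation without outliers

*Deterministic model.* Necessary and sufficient conditions for subspace detection were given by Robinson, Vidal and You [17] and by Kaba et al. [10]. The conditions in [17] already allow dual vectors with a component orthogonal to the subspace. Theorem 2.3 is only sufficient. Its use is that both factors in (2.1) can be estimated in the random models with no loss in the leading constant.

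*Semi-random model.* The condition of [19] is $\kappa\lesssim c(\rho)\sqrt{\log\rho}/\log N$, with $c(\rho)\le1/\sqrt8$. Since $\cos\theta_{k\ell}\le\operatorname{aff}(S_k,S_\ell)$, condition (2.2) is implied by $\kappa\le(1-\varepsilon)t(\rho)/(4\sqrt2\log N)$. So the cosine term costs nothing relative to [19].

Later work extended the analysis to noisy data [20, 23] and to other algorithms [9, 16]. The comparison in Wang, Liu, So and Balzano [21, Table 1] lists $\kappa=O(1/\sqrt{\log N})$ for SSC and for thresholding and greedy methods. Their own result, for $K$-subspaces with a spectral initialization, reaches constant affinity but assumes $\kappa\le1/2$. Li and Gu [13] bound the error rate of a thresholding method for two subspaces. Corollary 2.8 gives exact recovery for every fixed $\kappa<1$ and every fixed $L$, with $O(d)$ points per subspace. We know of no earlier guarantee of this kind for a polynomial-time method.

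*Fully random model.* Theorem 1.2 replaces $\log N$ by $\log(L\rho)$, finds the constant, and adds a converse. A comment in the TeX source of [19] anticipates, without proof, that $\log N$ should be $\log(N/n)$. At our threshold, $\log(N/n)\sim\log(L\rho)$.

The greedy method of Park, Caramanis and Sanghavi [16] allows $d/n$ to be a sufficiently small constant, even when $L$ grows polynomially in $d$ and $\rho$ is polylogarithmic. Theorem 1.2(b) shows that SSC loses the detection property there. The threshold is thus a property of SSC and is not an information-theoretic limit.

*Connectivity.* Nasihatkon and Hartley [15] showed that a cluster can be disconnected in dimension four. Wang, Wang and Singh [22] obtain exact clustering by merging components afterwards. Theorem 2.7 shows that merging is unnecessary for random points in its range.

*Limitations.* Our results concern noiseless data and require $d\ge C\log N$, whereas [19] also covers some smaller dimensions. We do not locate the exact transition when $L\rho$ stays bounded. The converse concerns false connections and does not exclude that spectral clustering tolerates some of them.

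### 3.2. Segmentation with outliers

For $\gamma\ge e$, the threshold conjectured in [19] is $\sqrt{2/(\pi e)}\sqrt{n/\log\gamma}$. The one proved there is smaller by a factor $\sqrt e$. Theorem 2.9 raises the constant to $1/\sqrt2$ as $\gamma\to\infty$ and $\varepsilon\to0$.

With $\varepsilon=0.15$, our threshold exceeds the conjectured one for all $\gamma\ge10^6$, which proves the conjecture in that range. We do not settle it for small $\gamma$. The constant $1/\sqrt2$ is optimal: if all points are outliers and $n\ge C\log N$, Lemma 6.2 bounds their optimal values by $(1+\varepsilon)\sqrt n/t(\gamma)$.

## 4. Geometric perspective on the separation condition

This section is informal and is not used in the proofs.

A dual point defines a slab $\{y:|\langle y,\lambda_i\rangle|\le1\}$ that contains the other points of its cluster. Exactly $d$ of these $\rho d$ points lie on the boundary. By exchangeability, the slab misses about a fraction $1/\rho$ of the sphere of $S_\ell$. This gives $\|\lambda_i\|_2\approx\sqrt d/t(\rho)$.

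On a subspace at normalized affinity $\kappa$, the slab misses a fraction of about $\Psi(t(\rho)/\kappa)$. So roughly $N\Psi(t(\rho)/\kappa)$ foreign points lie outside it. The analysis in [19] requires that there be none, and this is where $\log N$ enters.

Foreign points, however, can only be used in a combination that lands in $S_\ell$. Their components orthogonal to $S_\ell$ must cancel, which forces the coefficients to be spread over nearly $d$ points. A much smaller number of violations therefore does no harm. Solving $N\Psi(t(\rho)/\kappa)=d$ gives $\kappa=t(\rho)/t(N/d)$, which is our threshold.

## 5. Background on Gaussian measure

Throughout, $g$ is a standard Gaussian vector, and $\varphi,\Phi$ are the standard normal density and distribution function. The function $\Psi$ is log-concave, and
$$
\Psi(s)\le\min\{e^{-s^2/2},\,2\varphi(s)/s\},\qquad \log\Psi(s)\sim-s^2/2\quad(s\to\infty).
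$$
For $0<\delta\le 1$, the sphere $\mathbb S^{d-1}$ has a $\delta$-net of size at most $(3/\delta)^d$. A uniform point $b$ on it satisfies $\mathbb P(|b_1|>u)\le2e^{-du^2/2}$ [2].

**Lemma 5.1** (Concentration [4]). *If $f$ is $1$-Lipschitz, each of the events $f(g)\ge\mathbb Ef(g)+u$ and $f(g)\le\mathbb Ef(g)-u$ has probability at most $e^{-u^2/2}$.*

**Lemma 5.2.** *Let $\xi$ be centered Gaussian with $\mathbb E\|\xi\|_2^2=a^2$ and covariance $\Sigma\preceq\sigma^2I$. Then*
$$
\mathbb P(\|\xi\|_2>a+\sigma u)\le e^{-u^2/2},\qquad \mathbb P(\|\xi\|_2<a-\sigma u)\le e^{-u^2/4}.
$$

*Proof.* The first bound follows from Lemma 5.1. For the second, we may assume $\sigma u\le a$. By [12, Lemma 1], $\mathbb P(\|\xi\|_2^2<a^2-2\|\Sigma\|_F\sqrt x)\le e^{-x}$. Take $x=u^2/4$, and use $\|\Sigma\|_F\le\sigma a$ and $(a-\sigma u)^2\le a^2-a\sigma u$. ∎

Let $F(s)=\mathbb P(\sqrt d\,|b_1|>s)$ for $b$ uniform on $\mathbb S^{d-1}$. Writing $b=g/\|g\|_2$ and applying Lemma 5.2 gives, for $0<\delta<1$,
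$$
\Psi((1+\delta)s)-e^{-\delta^2d/2}\le F(s)\le\Psi((1-\delta)s)+e^{-\delta^2d/4}. \tag{5.1}
$$
Now let $P$ project onto a uniform $d$-dimensional subspace of $\mathbb R^n$, and let $v$ be a fixed unit vector. Then $\|Pv\|_2$ has the law of $\|(g_1,\dots,g_d)\|_2/\|g\|_2$ with $g\in\mathbb R^n$. Hence, with probability at least $1-4e^{-\eta^2d/4}$,
$$
\frac{1-\eta}{1+\eta}\sqrt{\frac dn}\le\|Pv\|_2\le\frac{1+\eta}{1-\eta}\sqrt{\frac dn}. \tag{5.2}
$$

**Lemma 5.3** (Šidák [18]). *Centered jointly Gaussian variables $G_1,\dots,G_m$ satisfy $\mathbb P(\max_j|G_j|\le s)\ge\prod_j\mathbb P(|G_j|\le s)$.*

## 6. Proofs

We use linear programming duality in the form
$$
\operatorname{optval}(x,A):=\min\{\|z\|_1:Az=x\}=\max\{\langle x,\nu\rangle:\|A^T\nu\|_\infty\le1\}, \tag{6.1}
$$
with value $+\infty$ if the primal is infeasible.

The constants $c,c',C_0,C_1,\dots$ are positive and depend only on the accuracy parameters. The constant $C$ in each theorem is chosen last. Thus $d\ge C\log N$ makes $d$ as large as needed, and makes each term $N^2e^{-cd}$ a small multiple of $1/N$.

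### 6.1. Proof of Theorem 2.3

Suppose $x_i=X^{(\ell)}_{-i}w+Y^{(\ell)}z$ with $z\ne0$. Then $Y^{(\ell)}z\in S_\ell$, so $\|z\|_2\le\omega_\ell\|z\|_1$. By Cauchy–Schwarz and (2.1),
$$
\langle x_i,\lambda_i\rangle\le\|w\|_1+\tau\|z\|_1+e_\tau(\lambda_i)\|z\|_2<\|w\|_1+\|z\|_1 .
$$
By (6.1), the left side is the cost of a representation within $\mathcal X_\ell$. So $(w,z)$ is not optimal. ∎

### 6.2. Proof of Theorem 2.5

The proof has four steps. We find the length of the dual points, bound the section radius, control the excess, and then bring in the affinity.

**6.2.1. Step 1: the dual points.** The following exact law is an instance of the theorem of Campi and Garatti [5] on fully supported random convex programs. We include its short proof.

**Lemma 6.1.** *Let $x$ and the columns $a_1,\dots,a_m$ of $A$ be independent and uniform on $\mathbb S^{d-1}$, with $m\ge d\ge2$. Almost surely, the two problems in (6.1) have unique solutions $z$ and $\lambda$, and $z$ has exactly $d$ nonzero entries. The direction of $\lambda$ is uniform, and*
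$$
V:=F(\sqrt d/\|\lambda\|_2)\sim\operatorname{Beta}(d,m-d+1).
$$

*Proof.* Almost surely, any $d$ of the $m+1$ vectors are linearly independent. Also, no $\nu$ has $|\langle a_j,\nu\rangle|=1$ for $d+1$ indices: $d$ of these indices and their signs determine $\nu$, and the remaining equality then has probability zero.

An optimal $z$ has at least $d$ nonzero entries. Complementary slackness gives $\langle a_j,\lambda\rangle=\operatorname{sgn}z_j$ on its support, for every optimal $\lambda$. So the support has size $d$ and $\lambda$ is unique. Every optimal $z$ is supported on the $d$ active constraints of $\lambda$, so $z$ is unique too. Uniqueness and rotation invariance show that the direction of $\lambda$ is uniform.

Given $\lambda$, a new uniform point $a$ violates $|\langle a,\lambda\rangle|\le1$ with probability $V$. Append $r$ new columns. By uniqueness, the new primal solution is supported on the first $m$ columns if and only if $\lambda$ satisfies all $r$ new constraints. By exchangeability, the new support is a uniform $d$-subset of the $m+r$ indices. Thus
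$$
\mathbb E(1-V)^r=\binom md\Big/\binom{m+r}d=\prod_{j=1}^{r}\frac{m-d+j}{m+j}.
$$
These moments identify the stated Beta law. ∎

**Lemma 6.2.** *Let $\varepsilon,\eta\in(0,1)$. In Lemma 6.1, suppose $m=\rho d$ with $\rho\ge1+\varepsilon$, and $d\ge C(\varepsilon,\eta)\log m$. With probability at least $1-2e^{-cd}$,*
$$
(1-\eta)\frac{\sqrt d}{t(\rho)}\le\|\lambda\|_2\le(1+\eta)\frac{\sqrt d}{t(\rho)}.
$$

*Proof.* Put $t=t(\rho)$ and $\delta=\eta/4$. Log-concavity and $\Psi(0)=1$ give
$$
\Psi((1-\delta)t)\ge\rho^{\delta-1}\ge\frac{(1+\varepsilon)^\delta}{\rho},\qquad
\Psi((1+\delta)t)\le\rho^{-1-\delta}\le\frac{(1+\varepsilon)^{-\delta}}{\rho}.
$$
We have $(1+\delta)(1-2\delta)\le1-\delta$ and $(1-\delta)(1+3\delta)\ge1+\delta$. So (5.1) and the lower bound on $d$ give some $c'>0$ with
$$
F((1-2\delta)t)\ge\frac{1+c'}\rho,\qquad F((1+3\delta)t)\le\frac{1-c'}\rho .
$$
The variable $V$ has the law of the $d$th smallest of $\rho d$ independent uniform variables on $[0,1]$. Chernoff's bound gives $\mathbb P(|\rho V-1|\ge c')\le2e^{-cd}$. Outside this event, monotonicity of $F$ yields $(1-2\delta)t\le\sqrt d/\|\lambda\|_2\le(1+3\delta)t$, which implies the claim. ∎

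**6.2.2. Step 2: the section radius.** We need the Kashin–Garnaev–Gluskin bound [11, 7] for columns with different covariances. The proof is the restricted isometry argument of [3].

**Lemma 6.3.** *Let $\alpha\in(0,1]$, $d\le M\le N$ and $d\ge C(\alpha)\log N$. Let $B$ have $M$ independent centered Gaussian columns $\xi_j$, with covariances at most $I/d$ and $\alpha^2\le\mathbb E\|\xi_j\|_2^2\le1$. With probability at least $1-2e^{-\alpha^2d/32}$,*
$$
\|z\|_2\le C_1(\alpha)\sqrt{\frac{\log(eN/d)}d}\,\|z\|_1\qquad\text{for all }z\in\ker B .
$$

*Proof.* For a fixed unit vector $z$, the Gaussian vector $Bz$ has covariance at most $I/d$ and mean squared norm in $[\alpha^2,1]$. By Lemma 5.2, $\alpha/2\le\|Bz\|_2\le3/2$ except with probability $2e^{-\alpha^2d/16}$.

Let $s=\lfloor c_1d/\log(eN/d)\rfloor$, which is at least one by the assumption on $d$. Take an $(\alpha/12)$-net of the unit sphere on every support of size $s$. The logarithm of the total number of net points is at most
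$$
s\log\frac{36eN}{\alpha s}\le c_1d\Big(2+\log\frac{36}{\alpha c_1}\Big)\le\frac{\alpha^2d}{32}
$$
for small $c_1=c_1(\alpha)$. So, with the stated probability, the bounds hold on all the nets. By approximation,
$$
\tfrac\alpha3\|z\|_2\le\|Bz\|_2\le2\|z\|_2\qquad\text{for all $s$-sparse }z.
$$

Split $z\in\ker B$ into blocks $z^0,z^1,\dots$ of $s$ entries, in decreasing order of magnitude. Then $\sum_{j\ge1}\|z^j\|_2\le\|z\|_1/\sqrt s$. Since $Bz^0=-\sum_{j\ge1}Bz^j$, we get $\|z^0\|_2\le(6/\alpha)\|z\|_1/\sqrt s$. Hence $\|z\|_2\le(1+6/\alpha)\|z\|_1/\sqrt s$. ∎

**6.2.3. Step 3: the excess.** We truncate the inner products and measure the remainder in $\ell_2$, as is done for Kashin representations in [14].

**Proposition 6.4.** *For $\eta\in(0,1/6)$ there are $C_0\ge e$ and $c>0$ with the following property. In the semi-random model, assume $\rho_\ell\ge1$, $d\ge C_0\log N$ and $\operatorname{aff}(S_k,S_\ell)\le(1-\eta)\sqrt{d_k}$ for all $k\ne\ell$. Put $\Lambda=\log(C_0N/d)$. Let $\mathcal A$ be the event that*
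$$
\frac{\|P_k\lambda_i\|_2}{\sqrt{d_k}}\le\frac{1-3\eta}{\sqrt{2\Lambda}}\qquad\text{whenever }x_i\notin\mathcal X_k. \tag{6.2}
$$
*Then the probability that $\mathcal A$ occurs and subspace detection fails is at most $5Ne^{-cd}$.*

*Proof.* Write each $x_j\in\mathcal X_k$ as $g_j/\|g_j\|_2$, with independent standard Gaussian vectors $g_j$ in $S_k$. Set $r_j=\|g_j\|_2/\sqrt{d_k}$. The event $\mathcal R$ that all $r_j$ lie in $[1-\eta,1+\eta]$ fails with probability at most $2Ne^{-\eta^2d/4}$.

Fix $\ell$. For $x_j\in\mathcal X_k$ with $k\ne\ell$, let $\xi_j=(I-P_\ell)g_j/\sqrt{d_k}$. Its covariance is at most $I/d$, and
$$
\mathbb E\|\xi_j\|_2^2=1-\operatorname{aff}(S_k,S_\ell)^2/d_k\in[\eta,1].
$$
If $Y^{(\ell)}z\in S_\ell$, then $\sum_j(z_j/r_j)\xi_j=0$. Apply Lemma 6.3 with $\alpha=\sqrt\eta$. On $\mathcal R$, and outside an event of probability $2e^{-\eta d/32}$, we obtain
$$
\omega_\ell\le K\sqrt{\log(eN/d)/d}\le K\sqrt{\Lambda/d}. \tag{6.3}
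$$
Here $K$ depends on $\eta$ but not on $C_0$.

Next fix $x_i\in\mathcal X_\ell$ and condition on $\mathcal X_\ell$, which determines $\lambda_i$. Suppose $\lambda_i$ satisfies (6.2). For the foreign points $x_j\in\mathcal X_k$, the variables $\langle g_j,\lambda_i\rangle/\sqrt{d_k}$ are independent centered Gaussians with standard deviations at most $(1-3\eta)/\sqrt{2\Lambda}$. Set $\tau=1-2\eta$, so that $\tau\ge(1-3\eta)/(1-\eta)$. There are then independent standard normal variables $h_j$ such that, on $\mathcal R$,
$$
|\langle x_j,\lambda_i\rangle|\le\frac{\tau|h_j|}{\sqrt{2\Lambda}}.
$$
Consequently, on $\mathcal R$,
$$
e_\tau(\lambda_i)\le\frac{f(h)}{\sqrt{2\Lambda}},\qquad f(h)=\Big(\sum_j\big(|h_j|-\sqrt{2\Lambda}\big)_+^2\Big)^{1/2}.
$$

For $b\ge0$ we have $\mathbb E(|G|-b)_+^2=2\int_0^\infty u^2\varphi(u+b)\,du\le e^{-b^2/2}$. Therefore $\mathbb Ef\le\sqrt{Ne^{-\Lambda}}=\sqrt{d/C_0}$. Since $f$ is $1$-Lipschitz, $f\le2\sqrt{d/C_0}$ except with probability $e^{-d/(2C_0)}$. Together with (6.3), this gives
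$$
\omega_\ell\,e_\tau(\lambda_i)\le K\sqrt{2/C_0}<2\eta=1-\tau
$$
as soon as $C_0\ge K^2/\eta^2$. Theorem 2.3 and a union bound over $\ell$ and $i$ finish the proof. ∎

**6.2.4. Step 4: conclusion.** Take $\eta=\varepsilon/6$ and $C\ge C_0$. Since $t(\rho_\ell)^2\le2\log\rho_\ell\le2\log(N/d)$, condition (2.2) implies the affinity hypothesis of Proposition 6.4.

Let $x_i\in\mathcal X_\ell$ and $k\ne\ell$. By Lemma 6.1, $\lambda_i/\|\lambda_i\|_2$ has the law of $g/\|g\|_2$ with $g$ standard Gaussian in $S_\ell$. The vector $P_kg$ has mean squared norm $\operatorname{aff}(S_k,S_\ell)^2$ and covariance at most $\cos^2\theta_{k\ell}\,I$. By Lemmas 5.2 and 6.2, except with probability $N^{-9/2}+3e^{-cd}$,
$$
\frac{\|P_k\lambda_i\|_2}{\sqrt{d_k}}
\le\frac{1+\eta}{1-\eta}\cdot\frac{\operatorname{aff}(S_k,S_\ell)+3\cos\theta_{k\ell}\sqrt{\log N}}{t(\rho_\ell)\sqrt{d_k}}
\le\frac{1-3\eta}{\sqrt{2\Lambda}} .
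$$
The last step uses (2.2) and
$$
(1+\eta)^2(1-6\eta)\le1-4\eta\le(1-\eta)(1-3\eta). \tag{6.4}
$$
There are at most $N^2$ pairs $(i,k)$. By Proposition 6.4, the total failure probability is at most $N^{-5/2}+8N^2e^{-cd}\le1/N$. ∎

### 6.3. Proof of Theorem 1.2

Write $\kappa=\sqrt{d/n}$ and $\Gamma=L\rho$, so that $\Gamma\le N/d\le2\Gamma$.

**6.3.1. Part (a).** Take $\eta=\varepsilon/6$ and $C\ge2C_0$. For $k\ne\ell$, the subspace $S_k$ is independent of $(S_\ell,\mathcal X_\ell)$. Apply (5.2) to the vectors of an orthonormal basis of $S_\ell$ and to the directions of its dual points. Together with Lemma 6.2, this shows that, except with probability $6N^2e^{-cd}$,
$$
\frac{\operatorname{aff}(S_k,S_\ell)}{\sqrt d}\le\frac{1+\eta}{1-\eta}\,\kappa,\qquad
\frac{\|P_k\lambda_i\|_2}{\sqrt d}\le\frac{(1+\eta)^2}{1-\eta}\cdot\frac{\kappa}{t(\rho)} \tag{6.5}
$$
for all $k\ne\ell$ and $x_i\in\mathcal X_\ell$.

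The hypothesis gives $\kappa\le1-6\eta$. By (6.4), the first bound in (6.5) is at most $1-3\eta$, and the second implies (6.2). Proposition 6.4, applied conditionally on the subspaces, gives subspace detection with probability at least $1-1/N$. Exactness is proved at the end of Section 6.5.

**6.3.2. Part (b).** Take $\eta=\varepsilon/12$. Since $\kappa\le1$, the hypothesis gives $t(\rho)\le\sqrt{2\log\Gamma}/(1+\varepsilon)$. For large $\Gamma$, this implies $1/\rho=\Psi(t(\rho))\ge\Gamma^{-1/(1+\varepsilon)}$. Using also $t(\rho)\ge t(1+\varepsilon)$, we obtain
$$
L\ge\Gamma^{\varepsilon/2},\qquad n/d=\kappa^{-2}\le C_1\log\Gamma. \tag{6.6}
$$

*Step 1: every direction has a large projection on many subspaces.* Fix a unit vector $v$. By (5.2), the probability that $\|P_kv\|_2<(1-2\eta)\kappa$ for at least $L/2$ indices $k$ is at most
$$
2^L\big(4e^{-\eta^2d/4}\big)^{L/2}\le e^{-\eta^2dL/16}.
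$$
By (6.6), there is an $\eta\kappa$-net of $\mathbb S^{n-1}$ with at most $\exp(C_2d\log^2\Gamma)$ points, and a union bound over it fails with probability at most $e^{-d}$. Hence, outside that event, every unit vector $v$ satisfies
$$
\|P_kv\|_2\ge(1-3\eta)\kappa\quad\text{for more than $L/2$ indices }k. \tag{6.7}
$$
Condition on subspaces with this property.

*Step 2: foreign points represent every unit vector cheaply.* We count vertices, as in the usual inradius estimates for random polytopes; see [1]. Set
$$
s=(1-2\eta)\sqrt{2\log\Gamma},\qquad R=\frac{\sqrt n}{(1-3\eta)s}.
$$
By (5.1), for large $\Gamma$,
$$
F(s)\ge\Psi\big((1-\eta)\sqrt{2\log\Gamma}\big)-1/N\ge\Gamma^{\eta-1}.
$$

Fix $\ell$ and let $Q=\{\nu:\|(Y^{(\ell)})^T\nu\|_\infty\le1\}$. By (6.7), the foreign points span $\mathbb R^n$ almost surely, so $Q$ is a bounded polytope. Each vertex solves $\langle y,\nu\rangle=\pm1$ for $n$ linearly independent foreign points $y$. The number of choices of points and signs is at most
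$$
(2eN/n)^n\le(4e\Gamma)^n\le\exp(C_3d\log^2\Gamma).
$$

Fix one choice and condition on its $n$ points. Suppose they determine a vector $\nu$ with $\|\nu\|_2\ge R$. By (6.7), at least $L/3$ indices $k\ne\ell$ have $\|P_k\nu\|_2\ge\sqrt d/s$. These subspaces carry at least $\Gamma d/3-n\ge\Gamma d/4$ further points. Each of them independently violates $|\langle y,\nu\rangle|\le1$ with probability at least $F(s)$. So $\nu\in Q$ has conditional probability at most $\exp(-\Gamma^\eta d/4)$.

By a union bound, all vertices of $Q$ have norm at most $R$, except with probability $e^{-d}$. In that case (6.1) gives
$$
\operatorname{optval}(v,Y^{(\ell)})\le R\qquad\text{for every unit vector }v. \tag{6.8}
$$

*Step 3: a descent direction.* Except with probability $2Ne^{-cd}$, Lemma 6.2 gives, for all $i$,
$$
\|\lambda_i\|_2\ge(1-\eta)\frac{\kappa\sqrt n}{t(\rho)}\ge\frac{(1-\eta)(1+\varepsilon)\sqrt n}{\sqrt{2\log\Gamma}}>R .
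$$
The last inequality holds because $(1-\eta)(1-2\eta)(1-3\eta)\ge1-\varepsilon/2>1/(1+\varepsilon)$.

Let $x_i=Aw$ be the optimal representation of $x_i$ within its cluster $\mathcal X_\ell$, restricted to its support. The columns of $A$ form a basis of $S_\ell$, and $A^T\lambda_i=\operatorname{sgn}w$. The unit vector $v=\lambda_i/\|\lambda_i\|_2$ can be written as $v=Au$. By (6.8), it can also be written as $v=Y^{(\ell)}z$ with $\|z\|_1\le R$. For small $\delta>0$, the representation $x_i=A(w-\delta u)+\delta Y^{(\ell)}z$ costs
$$
\|w\|_1-\delta\langle\operatorname{sgn}w,u\rangle+\delta\|z\|_1\le\|w\|_1-\delta(\|\lambda_i\|_2-R)<\|w\|_1 .
$$
So no solution of (1.1) is supported on $\mathcal X_\ell$. The total failure probability is at most $(L+1)e^{-d}+2Ne^{-cd}\le1/N$. ∎

**6.3.3. Proof of Corollary 2.6.** Let $n=\lfloor d/((1+\varepsilon)\kappa_*)^2\rfloor$. For large $d$ we have $n>d$ and
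$$
(1+\varepsilon)\kappa_*\le\sqrt{d/n}\le(1+\varepsilon)(1+1/d)\kappa_* .
$$
Draw the subspaces uniformly in $\mathbb R^n$. The first bound in (6.5) uses only (5.2). With $\eta=\varepsilon/6$, it shows that all affinities are at most $(1+3\varepsilon)\kappa_*\sqrt d$ with probability at least $1/2$.

By Theorem 1.2(b), the conditional probability of subspace detection given the subspaces has mean at most $1/N$. It is therefore at most $2/N$ for some arrangement obeying the affinity bound. ∎

### 6.4. Proof of Theorem 2.9

We replace the volume estimate used in [19] by an estimate of Gaussian measure. Applying Šidák's lemma to an intersection of slabs goes back to Gluskin [8].

**Lemma 6.5.** *Let $A$ have $m\ge n$ columns of norm at most one in $\mathbb R^n$. Let $x$ be uniform on $\mathbb S^{n-1}$, and let $\eta\in(0,1/3)$. With probability at least $1-2e^{-\eta^2n/4}$,*
$$
\operatorname{optval}(x,A)\ge\frac{(1-3\eta)\sqrt n}{t\big(4m/(\eta^2n)\big)}.
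$$

*Proof.* Let $s$ be the denominator, $Q=\{\nu:\|A^T\nu\|_\infty\le s\}$ and $f=\operatorname{dist}(\cdot,Q)$. By Lemma 5.3,
$$
\mathbb P(f(g)=0)\ge\Big(1-\frac{\eta^2n}{4m}\Big)^m\ge e^{-\eta^2n/2}.
$$
The lower tail in Lemma 5.1 then forces $\mathbb Ef(g)\le\eta\sqrt n$. So, with the stated probability, $f(g)\le2\eta\sqrt n$ and $\|g\|_2\ge(1-\eta)\sqrt n$.

Take $x=g/\|g\|_2$, and let $\nu$ be the point of $Q$ nearest to $g$. Then $\nu/s$ is dual feasible, and $\langle x,\nu\rangle\ge\|g\|_2-f(g)\ge(1-3\eta)\sqrt n$. ∎

For part (a), apply the lemma with $\eta=\varepsilon/3$ to each outlier, conditionally on the other points, and use $t(\rho)\le\sqrt{2\log\rho}$.

For part (b), the optimal value for an inlier is at most its cost within its own cluster, which is $\langle x_i,\lambda_i\rangle\le\|\lambda_i\|_2$. Lemma 6.2 with $\eta=\varepsilon$ and a union bound over the inliers complete the proof. ∎

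### 6.5. Proof of Theorem 2.7

If a set of points is a connected component, then all other points lie in the slabs of its dual points. We show that these slabs have a small intersection, and then take a union bound over all candidate sets.

In this proof, constants are absolute, $d$ is large, and $o(1)$ refers to $d\to\infty$, uniformly in everything else. Set
$$
D=d^{1/4},\qquad \eta=1/D,\qquad \vartheta=d^{-1/3},
$$
$$
t_0=t(4mD^2/d),\qquad h=(1+5\eta)t_0,\qquad p=\mathbb P(h<|G|\le h+1).
$$
Since $d<m\le e^D$, we have $t_0\to\infty$ and $t_0^2\le2D$. It follows that $h+1\le\min\{2t_0,2\sqrt D\}$ and $h^2-t_0^2\le22$. Integrating the density over $[h,h+1/(h+1)]$ gives
$$
p\ge\frac{\varphi(h)}{3(h+1)}\ge\frac{e^{-11}\varphi(t_0)}{6t_0}\ge\frac{e^{-11}}{12}\Psi(t_0)=\frac{cD^2}m . \tag{6.9}
$$

**6.5.1. Step 1: a regularity event.** Let $\mathcal E$ be the event that, for all $i\ne j$,
$$
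|\langle x_i,x_j\rangle|\le\vartheta,\qquad\langle x_i,\lambda_i\rangle\ge(1+\eta)\sqrt d/h . \tag{6.10}
$$
Apply Lemma 6.5 to each $x_i$, with the other points and one zero column as the matrix $A$. Since $(1-3\eta)(1+5\eta)\ge1+\eta$, this and the spherical cap bound give
$$
\mathbb P(\mathcal E^c)\le m^2e^{-d^{1/3}/2}+2me^{-D^2/4}. \tag{6.11}
$$

**6.5.2. Step 2: the intersection of the slabs.**

**Lemma 6.6.** *Let $k\ge d$. Let $x_1,\dots,x_k$ be fixed unit vectors and $\lambda_1,\dots,\lambda_k$ fixed vectors in $\mathbb R^d$ satisfying (6.10). Put $u=kp/2$. For $y$ uniform on $\mathbb S^{d-1}$,*
$$
\mu:=\mathbb P\Big(\max_i|\langle y,\lambda_i\rangle|>1\Big)\ge\frac{0.99\,u}{1+1.01\,u}.
$$

*Proof.* Write $\lambda_i=\alpha_ix_i+\beta_iw_i$, where $w_i\perp x_i$ is a unit vector and $\beta_i\ge0$. Put $G_i=\langle g,x_i\rangle$ and $W_i=\langle g,w_i\rangle$, and define
$$
H_i=\{h<|G_i|\le h+1,\ G_iW_i\ge0\}.
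$$
Then $\mathbb P(H_i)=p/2$. On $H_i$ we have $|\langle g,\lambda_i\rangle|\ge\alpha_i|G_i|>(1+\eta)\sqrt d$.

Fix $i\ne j$. To bound $\mathbb P(H_i\cap H_j)$, resample one coordinate: let $G'$ be an independent standard normal variable, and put $\tilde g=g+(G'-G_i)x_i$. The vector $\tilde g$ is standard Gaussian, is independent of $G_i$, and determines $W_i$. Therefore $\mathbb P(H_i\mid\tilde g)=p/2$ almost surely.

Let $a=3\sqrt D\,\vartheta$ and $b_{ij}=3\sqrt D\,|\langle x_i,w_j\rangle|$. On $H_i\cap H_j\cap\{|G'|\le\sqrt D\}$ we have $|G'-G_i|\le3\sqrt D$. Since $a<h$, it follows that
$$
h-a\le|\langle\tilde g,x_j\rangle|\le h+1+a,\qquad
\operatorname{sgn}(\langle\tilde g,x_j\rangle)\,\langle\tilde g,w_j\rangle\ge-b_{ij}. \tag{6.12}
$$
The event (6.12) depends only on $\tilde g$. Its probability is at most
$$
\big(p+4a\varphi(h-a)\big)\Phi(b_{ij})\le(1+o(1))\,\frac p2\,(1+b_{ij}).
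$$
Here we used the first inequality in (6.9), the bound $\varphi(h-a)\le\varphi(h)e^{ah}$, and $a(h+1)\le6D\vartheta=o(1)$. Since $G'$ is independent of $H_i\cap H_j$ and $\mathbb P(|G'|\le\sqrt D)=1-o(1)$, we conclude that
$$
\mathbb P(H_i\cap H_j)\le(1+o(1))\frac{p^2}4(1+b_{ij}).
$$

The Gram matrix of the $x_i$ has norm at most $1+k\vartheta\le2k\vartheta$. By Cauchy–Schwarz, for each $j$,
$$
\frac1k\sum_ib_{ij}\le3\sqrt{2D\vartheta}=o(1).
$$
Thus $Z=\sum_i\mathbf 1_{H_i}$ has $\mathbb EZ=u$ and $\mathbb EZ^2\le u+1.01u^2$. The second moment method gives $\mathbb P(Z>0)\ge u/(1+1.01u)$.

If $Z>0$ and $\|g\|_2\le(1+\eta)\sqrt d$, then $y=g/\|g\|_2$ lies outside one of the slabs. The norm condition fails with probability at most $e^{-D^2/2}$. This is at most $0.01u/(1+1.01u)$, because $u\ge1/m\ge e^{-D}$ by (6.9). ∎

**6.5.3. Step 3: the union bound.** If the graph is disconnected, it has a component $I$ of size $k\le m/2$. Each point uses $d$ others, so $k\ge d+1$.

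For any fixed set $I$ of such a size and any $i\in I$, let $\lambda_i^I$ be the dual point computed from the points indexed by $I\setminus\{i\}$. Almost surely, all these dual points are unique. If $I$ is a component, the solution for $x_i$ is supported in $I$. Then $\lambda_i$ is optimal for the smaller dual problem, so $\lambda_i=\lambda_i^I$.

Hence, if $\mathcal E$ occurs and $I$ is a component, both of the following hold:

1. The vectors $x_i$ and $\lambda_i^I$, $i\in I$, satisfy (6.10).
2. Every $j\notin I$ has $\max_{i\in I}|\langle x_j,\lambda_i^I\rangle|\le1$.

The first event is determined by the points in $I$. Given these points, the second has probability $(1-\mu)^{m-k}\le(1-\mu)^{m/2}$, with $\mu$ as in Lemma 6.6.

If $u=kp/2\ge20$, the lemma gives $\mu\ge0.9$. All such sets together contribute at most $2^m10^{-m/2}\le e^{-0.4d}$.

If $u<20$, the lemma gives $\mu\ge u/22$. By (6.9), the sets of size $k$ contribute at most
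$$
m^ke^{-kpm/88}\le e^{kD-ckD^2/88}\le e^{-k}.
$$
Summing over $k>d$ and adding (6.11) bounds the probability of disconnection by $\exp(-d^{1/3}/3)$. ∎

**6.5.4. Proof of Corollary 2.8 and of exactness in Theorem 1.2(a).** Under the subspace detection property, the solutions of (1.1) are the solutions computed within each cluster. The SSC graph is then the disjoint union of the graphs of the clusters. If $\log N\le d^{1/4}$ and $d$ is large, Theorem 2.7 shows that all of these are connected except with probability $N\exp(-d^{1/3}/3)\le1/N$. This completes Theorem 1.2(a).

For Corollary 2.8, it remains to verify (2.2) with $\varepsilon/2$ in place of $\varepsilon$. The cosine term is at most $3d^{-3/8}$. On the other hand, for $d\ge C$,
$$
\frac{t(\rho_\ell)}{\sqrt{2\log(CN/d)}}\ge\frac{t(1+\varepsilon)}{\sqrt2}\,d^{-1/8}.
$$
For large $d$, the cosine term is therefore at most $\varepsilon/2$ times the left side. The dimension hypothesis of Theorem 2.5 follows from $\log N\le d^{1/4}$. ∎

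## References

[1] D. Alonso-Gutiérrez. On the isotropy constant of random convex sets. *Proc. Amer. Math. Soc.* 136 (2008).

[2] K. Ball. An elementary introduction to modern convex geometry. In *Flavors of Geometry*, Cambridge Univ. Press, 1997.

[3] R. Baraniuk, M. Davenport, R. DeVore and M. Wakin. A simple proof of the restricted isometry property for random matrices. *Constr. Approx.* 28 (2008).

[4] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities.* Oxford Univ. Press, 2013.

[5] M. C. Campi and S. Garatti. The exact feasibility of randomized solutions of uncertain convex programs. *SIAM J. Optim.* 19 (2008).

[6] E. Elhamifar and R. Vidal. Sparse subspace clustering. *CVPR*, 2009.

[7] A. Garnaev and E. Gluskin. The widths of a Euclidean ball. *Dokl. Akad. Nauk SSSR* 277 (1984).

[8] E. Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. *Mat. Sb.* 136 (1988).

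[9] R. Heckel and H. Bölcskei. Robust subspace clustering via thresholding. *IEEE Trans. Inform. Theory* 61 (2015).

[10] M. D. Kaba, C. You, D. P. Robinson, E. Mallada and R. Vidal. A nullspace property for subspace-preserving recovery. *ICML*, 2021.

[11] B. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. *Izv. Akad. Nauk SSSR Ser. Mat.* 41 (1977).

[12] B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28 (2000).

[13] G. Li and Y. Gu. Theory of spectral method for union of subspaces-based random geometry graph. *ICML*, 2021.

[14] Yu. Lyubarskii and R. Vershynin. Uncertainty principles and vector quantization. *IEEE Trans. Inform. Theory* 56 (2010).

[15] B. Nasihatkon and R. Hartley. Graph connectivity in sparse subspace clustering. *CVPR*, 2011.

[16] D. Park, C. Caramanis and S. Sanghavi. Greedy subspace clustering. *NIPS*, 2014. arXiv:1410.8864.

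[17] D. P. Robinson, R. Vidal and C. You. Basis pursuit and orthogonal matching pursuit for subspace-preserving recovery: theoretical analysis. arXiv:1912.13091.

[18] Z. Šidák. Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* 62 (1967).

[19] M. Soltanolkotabi and E. J. Candès. A geometric analysis of subspace clustering with outliers. *Ann. Statist.* 40 (2012), 2195–2238.

[20] M. Soltanolkotabi, E. Elhamifar and E. J. Candès. Robust subspace clustering. *Ann. Statist.* 42 (2014).

[21] P. Wang, H. Liu, A. M.-C. So and L. Balzano. Convergence and recovery guarantees of the K-subspaces method for subspace clustering. *ICML*, 2022. arXiv:2206.05553.

[22] Y. Wang, Y.-X. Wang and A. Singh. Graph connectivity in noisy sparse subspace clustering. *AISTATS*, 2016. arXiv:1504.01046.

[23] Y.-X. Wang and H. Xu. Noisy sparse subspace clustering. *J. Mach. Learn. Res.* 17 (2016).
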